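# A short proof of the Bauschke–Moursi–Wang nonconvexity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauschke, Moursi and Wang gave a criterion for the closure of the range of $A+\lambda J$ to be nonconvex, where $A$ is linear and monotone and $J$ is the duality map. They applied it to the Gossez and Fitzpatrick–Phelps operators, answering a question of Simons. We prove their criterion, with its exact constant, by comparing an increasing function with a decreasing one. We also prove the applications without the criterion, by adding two one-line inequalities. This gives a better distance bound for every $\lambda>0$.

## 1. Results and background

Throughout, $X$ is a real Banach space, $\lambda>0$, and $A\colon X\to X^*$ is bounded, linear and monotone, meaning that $\langle x,Ax\rangle\ge0$ for all $x$. Put

$$
Jx=\{x^*\in X^*:\langle x,x^*\rangle=\|x\|^2=\|x^*\|^2\},\qquad
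S=\operatorname{ran}(A+\lambda J),\qquad R=\overline S .
$$

The space $X$ is *rugged* if the sets $Jx-Jx$, for $x\in X$, together span a norm-dense subspace of $X^*$.

The main result of Bauschke, Moursi and Wang [2, Corollary 3.6] is the following.

**Theorem 1.** *Let $X$ be rugged, let $f\in X^*$, and let $\|A\|=\|f\|=1$. Suppose that*

$$
\langle x,f\rangle\le 3\|r-f\|\qquad\text{whenever } r\in Ax+\lambda Jx. \tag{W}
$$

*Then $R$ is not convex, $\overline{\operatorname{conv}}\,R=X^*$, and $d(\alpha f,R)\ge|\alpha|\,m(\lambda)>0$ for every real $\alpha\ne0$, where*

$$
m(\lambda)=\frac{3\lambda^2+9\lambda+4-(\lambda+1)\sqrt{9\lambda^2+36\lambda+16}}{4\lambda+2}.
$$

The "(whs) condition" assumed in [2] says that, for all $\lambda,\varepsilon>0$, we have $\langle x,f\rangle\le3\varepsilon$ whenever $r\in Ax+\lambda Jx$ and $\|r-f\|\le\varepsilon$. Letting $\varepsilon\downarrow\|r-f\|$ shows that this is (W) for all $\lambda$. We need it only for the given $\lambda$.

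The applications concern the Gossez operator on $\ell_1$ and the Fitzpatrick–Phelps operator on $L_1[0,1]$:

$$
(Gx)_n=\sum_{k>n}x_k-\sum_{k<n}x_k,
\qquad
(Fx)(s)=\int_0^s x-\int_s^1x .
$$

Let $e$ denote the constant $1$ in $\ell_\infty$ or $L_\infty[0,1]$. The next theorem contains and strengthens [2, Theorems 4.1 and 5.1, Remark 5.3].

**Theorem 2.** *Let $A$ be $G$, $F$ or $-F$, and let $\lambda>0$. Then $R$ is not convex, $\operatorname{conv}S=X^*$, and*

$$
d(e,R)\ge\frac{2\sqrt\lambda}{(1+\lambda)(1+4\sqrt\lambda)}. \tag{1}
$$

*The right side of (1) exceeds $m(\lambda)$. Moreover, (W) holds for $f=-e$, even with $2$ in place of $3$.*

### Previous work

Gossez [4, 5] proved nonconvexity for $G$ and certain small $\lambda$. Fitzpatrick and Phelps [3] treated $F$ with $\lambda=1$; see [2, Remark 5.2] concerning a gap in their argument. Simons [7] treated $G$ for $0<\lambda<4$ and asked about $\lambda=4$. The paper [2] settled all $\lambda>0$ for both operators, and contains the only earlier proof of Theorem 1 that I know.

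The reduction of nonconvexity to $R\ne X^*$ is due to Gossez [5], and for rugged spaces to Bauschke [1, Proposition 15.3.8]. For the operators in Theorem 2, the qualitative statement $R\neq X^*$ can also be deduced from the theory of operators of type (NI), which works in the bidual. See Marques Alves and Svaiter [6, Corollary 3.7], or Simons [8, Section 3].

### What is new

* **A shorter proof of Theorem 1.** The basic norm estimates are those of [2, Lemma 3.1], but we combine them differently. The proof in [2] passes through three further results (Theorem 3.2, Corollary 3.4 and Theorem 3.5 there). It restricts the size of $\|r-f\|$, derives a lower bound for $\langle x,f\rangle$, solves a quadratic inequality, and removes the restriction by a dichotomy and an inequality between radicals. We replace all of this by finding where two monotone functions cross. The separation argument in $X^{**}$ is also unnecessary.
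* **A direct proof for $G$ and $\pm F$.** We estimate the distance from $S$ to $(1+\lambda)e$ instead of $e$. Two inequalities then add up to a positive lower bound for every $\lambda$. This uses neither (W), nor Theorem 1, nor the bidual.
* **Better bounds.** Estimate (1) improves $m(\lambda)$, and for $G$ it is asymptotically sharp as $\lambda\to\infty$ (Remark 2).

No cited result is used in the proofs.

## 2. Two observations

First, if $r\in Ax+\lambda Jx$ and $t=\|x\|$, then the definition of $J$ and monotonicity give

$$
\|r-Ax\|=\lambda t,\qquad \langle x,r\rangle\ge\lambda t^2. \tag{2}
$$

Second, $J(\alpha x)=\alpha Jx$ for all real $\alpha$, so $S$ and $R$ are stable under real scalar multiplication. Hence $d(\alpha y,R)=|\alpha|\,d(y,R)$ for $y\in X^*$. Also $\operatorname{conv}S=\operatorname{span}S$, because $s_1+\dots+s_n$ is the average of the points $ns_i$. Since $\lambda(Jx-Jx)\subset S-S$, we obtain

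$$
\operatorname{conv}S\supset\operatorname{span}\bigcup_{x\in X}(Jx-Jx). \tag{3}
$$

## 3. Proof of Theorem 1

Let $r\in Ax+\lambda Jx$, $t=\|x\|$ and $\varepsilon=\|r-f\|$. By (2) and (W),

$$
\lambda t^2\le\langle x,f\rangle+\langle x,r-f\rangle\le(3+t)\varepsilon,
\qquad
1-\varepsilon\le\|r\|\le(1+\lambda)t .
$$

Thus

$$
\varepsilon\ge\max\Big\{\frac{\lambda t^2}{3+t},\ 1-(1+\lambda)t\Big\}.
$$

On $[0,\infty)$ the first function increases and the second decreases, so their maximum is at least their value at the crossing point. That point is the positive root $\tau$ of $(2\lambda+1)\tau^2+(3\lambda+2)\tau-3=0$, namely

$$
\tau=\frac{\sqrt{9\lambda^2+36\lambda+16}-3\lambda-2}{4\lambda+2}.
$$

The common value is

$$
0<\frac{\lambda\tau^2}{3+\tau}=1-(1+\lambda)\tau=m(\lambda). \tag{4}
$$

Hence $d(\alpha f,R)=|\alpha|\,d(f,R)\ge|\alpha|\,m(\lambda)$. By (3) and ruggedness, $\overline{\operatorname{conv}}\,R=X^*$. As $R$ is closed and omits $f$, it is not convex. ∎

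## 4. Proof of Theorem 2

The operators $G$ and $\pm F$ have antisymmetric kernels bounded by $1$ in absolute value. So $\|A\|\le1$, and $\langle x,Ax\rangle=0$ by Fubini's theorem.

Moreover, $(Gx)_n\to-\langle x,e\rangle$ as $n\to\infty$. The continuous functions $Fx$ and $-Fx$ take the value $-\langle x,e\rangle$ at $0$ and at $1$, respectively. In all three cases, therefore,

$$
\|ce-Ax\|\ge c+\langle x,e\rangle\qquad(c\in\mathbb R,\ x\in X). \tag{5}
$$

**The distance bound.** Let $r\in Ax+\lambda Jx$ and $c\in\mathbb R$. Put $t=\|x\|$, $\sigma=\langle x,e\rangle$ and $\delta=\|r-ce\|$. By (5) and (2),

$$
\delta\ge\|ce-Ax\|-\lambda t\ge c+\sigma-\lambda t,
\qquad
t\delta\ge\langle x,r-ce\rangle\ge\lambda t^2-c\sigma. \tag{6}
$$

Take $c=1+\lambda$, add the two inequalities, and use $\sigma\le t$:

$$
\boxed{(1+t)\,\delta\ \ge\ 1+\lambda(t-1)^2.}
$$

Call the right side $Q$. Since $Q\ge1$ and $Q\ge2\sqrt\lambda\,(t-1)$, we have

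$$
1+t=2+(t-1)\le\Big(2+\frac1{2\sqrt\lambda}\Big)Q.
$$

So $\|r-(1+\lambda)e\|\ge 2\sqrt\lambda/(1+4\sqrt\lambda)$ for every $r\in S$. Scaling by $1/(1+\lambda)$ gives (1).

**The convex hull.** Write $X=L_1(\mu)$, with $\mu$ counting or Lebesgue measure. Let $0<\mu(E)<\infty$ and $x=\mathbf 1_E/\mu(E)$. If $h$ vanishes on $E$ and $\|h\|_\infty\le1$, then both $\mathbf 1_E+h$ and $\mathbf 1_E$ lie in $Jx$, so $h\in Jx-Jx$.

Now choose two disjoint such sets $E$ and $E'$. Any $y$ in the unit ball of $X^*$ is the sum of $y\mathbf 1_{E^c}$, which vanishes on $E$, and $y\mathbf 1_E$, which vanishes on $E'$. Thus $X$ is rugged, and (3) gives $\operatorname{conv}S=X^*$. Since $e\notin R$, the set $R$ is not convex.

This completes the proof of nonconvexity. The two remaining assertions serve only for comparison with [2].

**Comparison of constants.** By (4), $\tau<1/(1+\lambda)$ and $m(\lambda)<\lambda\tau^2/3$. Hence

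$$
\frac1{m(\lambda)}>(1+\lambda)\Big(3+\frac3\lambda\Big)>(1+\lambda)\Big(2+\frac1{2\sqrt\lambda}\Big),
$$

and the last expression is the reciprocal of the bound in (1).

**Condition (W).** Taking $c=0$ and $0\ne x\ge0$ in (5) shows that $\|A\|=1$. Let $r\in Ax+\lambda Jx$, $t=\|x\|$ and $\varepsilon=\|r+e\|$. By (2), $\lambda t\le\|r\|\le1+\varepsilon$. Applying (5) to $-x$ with $c=1$ gives

$$
1+\langle x,-e\rangle\le\|e+Ax\|\le\varepsilon+\lambda t\le1+2\varepsilon .
$$

So $\langle x,-e\rangle\le2\varepsilon$. ∎

## 5. Remarks

**Remark 1 (why the threshold $4$ disappears).** Adding the inequalities (6) with $c=1$ gives $(1+t)\delta\ge1-\lambda t+\lambda t^2$. The right side is positive for all $t\ge 0$ exactly when $\lambda<4$. This is, in essence, Simons's argument in [7].

Since $R$ is a cone, we may test any nonzero multiple of $e$, and the additional $\lambda e$ supplies the terms that complete the square. A related shift, by a vector that almost norms an element of the bidual, appears in Simons's proof that quasidense sets are of type (NI) [8, Section 3].

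**Remark 2 (the exact distance for $G$).** For $A=G$ and $\lambda\ge1$,

$$
d(e,R)=\frac1{2\lambda-1}.
$$

For the upper bound, let $e_1=(1,0,0,\dots)$. Since $e\in Je_1$, the vector $u=Ge_1+\lambda e=(\lambda,\lambda-1,\lambda-1,\dots)$ lies in $S$. Its multiple $2u/(2\lambda-1)$ is at distance $1/(2\lambda-1)$ from $e$.

For the lower bound, let $r=Gx+\lambda x^*$ with $x^*\in Jx$, and put $t=\|x\|$ and $\delta=\|r-e\|$. We may assume $\delta<1$, so every $r_n$ is positive and $t>0$. If some $x_n<0$, then $\langle x,x^*\rangle=\|x\|\,\|x^*\|$ forces $x_n^*=-t$. This gives $r_n\le t-\lambda t\le0$, a contradiction. Thus $\langle x,e\rangle=t$, and (6) with $c=1$ becomes

$$
\delta\ge1-(\lambda-1)t,\qquad \delta\ge\lambda t-1 .
$$

Multiplying these by $\lambda$ and $\lambda-1$ respectively and adding gives $(2\lambda-1)\delta\ge1$.

In particular, the distance in Simons's case $\lambda=4$ is exactly $1/7$, and the ratio of the two sides of (1) tends to $1$ as $\lambda\to\infty$.
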